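\documentclass{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\supp}{supp}

\title[Projective dimension in natural characteristic]{Projective objects and projective dimension in natural characteristic}
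\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a field of characteristic $p$. We determine all topological groups $G$ which admit a nonzero projective smooth $F[G]$-module. For a locally pro-$p$ group this happens only if $G$ is discrete, so the fairness hypothesis in a theorem of Ophir and Sorensen can be dropped. Fairness does matter for complexes: it forces every homotopically projective complex to be contractible, which answers a question of Schneider and Sorensen, and the converse holds for closed subgroups of $\GL_N(\Q_p)$. Finally, we compute the least projective dimension of a nonzero smooth representation of a non-trivial connected reductive group $G$ over a local field of residue characteristic $p$. It is $\min\{\dim G,\dim P+1\}$ in characteristic zero, where $P$ is a minimal parabolic subgroup, and it is infinite in characteristic $p$.
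\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $p>0$. For a topological group $G$, the $F[G]$-modules in which every vector has an open stabilizer are called \emph{smooth}. They form a Grothendieck category $\Mod_F(G)$, so injective resolutions are always available. Projective objects are much scarcer.

Chirvasitu and Kanda showed that a profinite group has a nonzero projective smooth representation exactly when its Sylow pro-$p$ subgroups are finite \cite[Thm.~3.1]{CK23}. Schneider and Sorensen proved that there are none for non-trivial connected reductive groups over finite extensions of $\Q_p$, nor for $p$-adic Lie groups with non-discrete center \cite[Thm.~1.1, Prop.~4.2]{SS24}. They asked whether it suffices that the $p$-adic Lie group itself be non-discrete \cite[Rk.~4.3]{SS24}.

The most general result we know of is due to Ophir and Sorensen. They call a pair $(G,K)$, with $K\subset G$ a profinite open subgroup, \emph{fair} if every open subgroup $H\subset K$ has an open subgroup $H'$ with
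\[
K\cap gH'g^{-1}\subsetneq K\cap gHg^{-1}\qquad\text{for all } g\in G,
\]
and they call $G$ fair if such a $K$ exists. They prove that a fair locally pro-$p$ group has no nonzero projective smooth representations \cite[Thm.~1.1]{OS24}. Non-trivial reductive groups over local fields, and groups with non-discrete center, are fair \cite[Sect.~5]{OS24}. On the other hand $\Q_p\rtimes p^{\Z}$ is not, and fairness also fails in the Neretin groups \cite[Rk.~7.2]{OS24}.

Our first result has no hypothesis on $G$.

\begin{thm}\label{introA}
Let $G$ be any topological group. Then $\Mod_F(G)$ has a nonzero projective object if and only if $G$ has an open subgroup in which every open subgroup has finite index prime to $p$. In particular, a non-discrete locally pro-$p$ group has no nonzero projective smooth representations.
\end{thm}

For locally profinite $G$ the condition says that some compact open subgroup has pro-order prime to $p$. The link between projective objects and \emph{finiteness} of the indices goes back to Jannsen and Rovinsky \cite{JR10}.

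There are two natural ways to ask for more. The first is to pass to complexes. A complex is \emph{homotopically projective} if every morphism from it to an acyclic complex is null-homotopic. A second question in \cite[Rk.~4.3]{SS24}, posed for $p$-adic Lie groups with non-discrete center, is whether such a complex must be contractible. The answer is yes, and here fairness cannot be dropped.

\begin{thm}\label{introB}
Let $G$ be a locally pro-$p$ group. If $G$ is fair, every homotopically projective complex in $\Mod_F(G)$ is contractible. The converse holds if $G$ is a closed subgroup of $\GL_N(\Q_p)$.
\end{thm}

The second is to measure how far a representation $V$ is from being projective, by means of
\[
\pd V=\sup\{n:\Ext^n_{\Mod_F(G)}(V,-)\neq 0\}.
\]
For reductive groups, the theorems of \cite{SS24} and \cite{OS24} say that $\pd V\geq 1$ for all $V\neq 0$. We find the optimal bound. Dimensions of $p$-adic Lie groups are always taken over $\Q_p$.

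\begin{thm}\label{introC}
Let $G=\mathbf{G}(\FF)$, where $\mathbf{G}$ is a non-trivial connected reductive group over a non-archimedean local field $\FF$ of residue characteristic $p$.
\begin{itemize}
\item[(a)] If $\FF$ has characteristic zero, and $P\subset G$ is a minimal parabolic subgroup, then
\[
\min_{V\neq 0}\ \pd V=\min\{\dim G,\ \dim P+1\}.
\]
\item[(b)] If $\FF$ has characteristic $p$, then $\pd V=\infty$ for every $V\neq 0$.
\end{itemize}
\end{thm}

For $\GL_n(\Q_p)$ with $n\geq 2$ the minimum is $\frac12 n(n+1)+1$. Part (a) comes from a two-sided estimate valid for all $p$-adic Lie groups (Theorem \ref{lie}). We do not know the exact minimum in that generality, nor whether the converse in Theorem \ref{introB} holds for all locally pro-$p$ groups. In the body of the paper we allow a fixed central character, so that we also remove the fairness hypothesis from \cite[Thm.~4.4]{OS24}.

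Sections \ref{prelim} and \ref{general} contain the proof of Theorem \ref{introA}, which is elementary. In Section \ref{higher} we introduce fairness in higher cohomological degrees and use it to bound $\pd V$ from below. In Section \ref{hecke} we construct representations of small projective dimension from Hecke operators. Together these two sections prove Theorem \ref{introB}. Section \ref{chab} treats $p$-adic Lie groups via the Chabauty space, and Theorem \ref{introC} is proved in Section \ref{red}.

\section{Preliminary remarks on induced representations}\label{prelim}

Let $G$ be a topological group and $C\subset G$ a closed central subgroup. We fix a character $\chi:C\to F^\times$ and let $\Omega$ be the set of open subgroups $U\subset G$ such that $\chi$ is trivial on $C\cap U$. We assume $\Omega\neq\varnothing$. For locally profinite $G$ this just means that $\chi$ is continuous. Put
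\[
\MM=\Mod_F^\chi(G),\qquad \Gamma=G/C,
\]
where $\Mod_F^\chi(G)$ is the Grothendieck category of smooth $F[G]$-modules on which $C$ acts by $\chi$. From now on $\Hom$, $\Ext$ and $\pd$ refer to $\MM$. The statements in the introduction are the case $C=\{e\}$.

The image in $\Gamma$ of a subgroup $H\subset G$ is denoted by $\ol H$. We use the same letter for an element of $G$ and for its image. A group $U\in\Omega$ acts on the objects of $\MM$ through $\ol U$.

For $U\in\Omega$, extend $\chi$ to a character of $UC$ trivial on $U$ and let
\[
M_U=F[G]\otimes_{F[UC]}\chi,\qquad 1_U=1\otimes 1.
\]
Evaluation at $1_U$ identifies $\Hom(M_U,W)$ with $W^U$. Hence every $W\in\MM$ is a quotient of a sum $\bigoplus_i M_{U_i}$, and we may take all $U_i$ inside any prescribed member of $\Omega$. The module $M_U$ is the direct sum of the lines $\ell_x=Fg1_U$, indexed by the cosets $x=g\ol U\in\Gamma/\ol U$. The \emph{support} of a vector is the finite set of $x$ at which its component is nonzero. For $U'\subset U$ in $\Omega$ we have the epimorphism
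\[
\pi:M_{U'}\longrightarrow M_U,\qquad 1_{U'}\longmapsto 1_U.
\]
The following orbit count is used for profinite groups in the proof of \cite[Thm.~2.1]{CK23}.

\begin{lem}\label{count}
Let $N\subset K\subset U$ belong to $\Omega$, with $N$ normal in $U$. Suppose $w\in M_N$ is fixed by $K$, and the coefficient of $1_U$ in $\pi(w)$ is nonzero. Then $[\ol K:\ol N]$ is finite and prime to $p$.
\end{lem}

\begin{proof}
The lines of $M_N$ which map to $F1_U$ are spanned by the vectors $u1_N$ with $u\in U$. Such a vector depends only on the class of $u$ in $\ol U/\ol N$, and it maps to $1_U$. So the coefficient in question is the sum of the coefficients of these vectors in $w$. The latter are constant on $K$-orbits, and almost all of them vanish. Since $N$ is normal in $U$, every orbit has $[\ol K:\ol N]$ elements. The sum is therefore zero if this index is infinite or divisible by $p$.
\end{proof}

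\section{Projective objects in the general case}\label{general}

Fairness asks for one subgroup $H'$ which works for all $g$ at once. A projective object embeds in a sum of modules $M_U$, and this will allow us to work at a single coset instead.

\begin{thm}\label{main}
The following are equivalent:
\begin{itemize}
\item[(a)] $\MM$ has a nonzero projective object;
\item[(b)] $\MM$ has enough projective objects;
\item[(c)] $\Gamma$ has an open subgroup in which every open subgroup has finite index prime to $p$.
\end{itemize}
If $G$ is locally profinite, they are also equivalent to:
\begin{itemize}
\item[(d)] products are exact in $\MM$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (c). For all small enough $U\in\Omega$, the $U$-orbit of any vector in any $W\in\MM$ is finite of size prime to $p$. Averaging over orbits shows that $W\mapsto W^U$ is exact, so $M_U$ is projective. This gives (b), and clearly (b) implies (a).

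Now let $V\neq 0$ be projective. Realize it as the image of an idempotent endomorphism $\eta$ of
\[
S=\bigoplus_i M_{U_i}=\bigoplus_{x\in X}\ell_x,\qquad X=\bigsqcup_i\Gamma/\ol U_i.
\]
For $x=g\ol U_i$ put $U_x=gU_ig^{-1}\in\Omega$. This group fixes $\ell_x$ pointwise, and $\ol U_x$ is the stabilizer of $x$ in $\Gamma$.

\emph{Step 1: Choice of a coset.} Draw an arrow $x\to y$ if $y\in\supp(\eta\ell_x)$. This support is finite and stable under $\ol U_x$. Hence an arrow $x\to y$ implies that $\ol U_y$ contains a finite index subgroup of $\ol U_x$, and the latter relation is transitive.

Pick a nonzero $v\in V$. Since $\eta v=v$, every point of the finite set $\supp(v)$ receives an arrow from a point of $\supp(v)$. So there is an oriented cycle, possibly a loop. Let $x\to y$ be one of its arrows. Following the cycle from $y$ back to $x$ we obtain
\begin{equation}\label{comm}
[\ol U_y:\ol U_x\cap\ol U_y]<\infty.
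\end{equation}
Put $U=U_y$, and let $w\in V$ span $\eta\ell_x$. Note that $U_x$ fixes $w$. The summand $M_{U_i}$ containing $\ell_y$ is isomorphic to $M_U$, with $\ell_y$ corresponding to $F1_U$. Projecting onto it gives a morphism $f:V\to M_U$ such that $1_U$ has a nonzero coefficient in $f(w)$. By projectivity, $f$ lifts to a morphism $f_N:V\to M_N$ for every open subgroup $N\subset U$.

\emph{Step 2: Open subgroups of $\ol U$ have finite index.} Such a subgroup is of the form $\ol N$ with $N\subset U$ open. The support of $f_N(w)$ is a finite $\ol U_x$-stable subset of $\Gamma/\ol N$, and it contains a point $u\ol N$ with $u\in U$. The stabilizer $u\ol Nu^{-1}\subset\ol U$ of this point therefore contains a finite index subgroup of $\ol U_x$. By \eqref{comm} it has finite index in $\ol U$, and so does $\ol N$.

\emph{Step 3: The indices are prime to $p$.} Let $K$ be the stabilizer of $w$ in $U$. It is open and contains $C\cap U$. By Step 2, any open subgroup of $\ol K$ contains an open normal subgroup of $\ol U$. Let $N$ be the preimage in $U$ of the latter. Then $N\subset K$, and Lemma \ref{count} applied to $f_N(w)$ shows that $[\ol K:\ol N]$ is prime to $p$. Thus $\ol K$ satisfies (c).

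It is standard that (b) implies (d). For the converse we follow \cite[Prop.~2.2]{CK23}. Let $G$ be locally profinite, and fix a compact $U\in\Omega$. A product in $\MM$ consists of the smooth vectors in the cartesian product. By (d) the map $\prod_N M_N\to\prod_N M_U$ is onto, where $N$ runs over the open normal subgroups of $U$. A preimage of $(1_U)_N$ is fixed by some open subgroup $K\subset U$. By Lemma \ref{count}, $[\ol K:\ol N]$ is prime to $p$ for all $N\subset K$, and (c) follows.
\end{proof}

\begin{cor}\label{prop}
If $G$ is locally pro-$p$, then $\Mod_F^\chi(G)$ has a nonzero projective object if and only if $C$ is open.
\end{cor}

\begin{proof}
A locally pro-$p$ group $\Gamma$ satisfies (c) if and only if it is discrete.
\end{proof}

This proves Theorem \ref{introA}.

\begin{rem}
The implication (a) $\Rightarrow$ (c) holds with $F$ replaced by any commutative ring $R$ such that $\bigcap_n p^nR=0$, for instance $\Z_p$ or $\Z/p^n\Z$. Steps 1 and 2 are unchanged. In Step 3, the proof of Lemma \ref{count} shows that one fixed nonzero element of $R$ lies in $[\ol K:\ol N]R$ for all $N$. So the $p$-part of these indices is bounded, and any $\ol N$ for which it is maximal satisfies (c).
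\end{rem}

\section{Fairness in higher degrees}\label{higher}

For the rest of the paper $G$ is locally pro-$p$. As $F^\times$ has no $p$-torsion, any pro-$p$ subgroup $A\subset G$ acts on the objects of $\MM$ through $\ol A$. In particular all open pro-$p$ subgroups belong to $\Omega$. Every small enough open subgroup of $\Gamma$ is the image of an open pro-$p$ subgroup of $G$. For a profinite group $B$ we abbreviate $H^j(B)=H^j(B,\Fp)$.

\begin{defn}\label{jfair}
Let $B\subset\Gamma$ be a pro-$p$ subgroup, not necessarily open. We say $(\Gamma,B)$ is \emph{fair in degree $j$} if every compact open subgroup $U\subset\Gamma$ has an open subgroup $U'$ such that the corestriction
\[
H^j(B\cap gU'g^{-1})\longrightarrow H^j(B\cap gUg^{-1})
\]
is zero for all $g\in\Gamma$.
\end{defn}

In degree $0$ corestriction is multiplication by the index, which is a power of $p$. So for open $B$, fairness in degree $0$ is fairness in the sense of \cite{OS24}.

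Let $A\subset G$ be a pro-$p$ subgroup and let $U\subset G$ be an open pro-$p$ subgroup. The stabilizer in $A$ of a line $Fg1_U$ is pro-$p$, so it acts trivially on that line. Hence the span of $Ag1_U$ is the permutation module on $\ol A/(\ol A\cap g\ol Ug^{-1})$, and Shapiro's lemma gives
\begin{equation}\label{mackey}
H^j(\ol A,M_U)=\bigoplus_{g\in\ol A\backslash\Gamma/\ol U}H^j(\ol A\cap g\ol Ug^{-1})\otimes_{\Fp}F.
\end{equation}
Since $\pi(g1_{U'})=g1_U$, the map induced by $\pi:M_{U'}\to M_U$ sends the summand indexed by $\ol Ag\ol{U'}$ to the one indexed by $\ol Ag\ol U$, by corestriction.

\begin{lem}\label{efface}
Suppose $(\Gamma,\ol A)$ is fair in degree $j$. Then for every $W\in\MM$ there is an epimorphism $W'\to W$ in $\MM$ which induces zero on $H^j(\ol A,-)$.
\end{lem}

\begin{proof}
Write $W$ as a quotient of $\bigoplus_iM_{U_i}$ with all $U_i$ pro-$p$. Choose open subgroups $U_i'\subset U_i$ whose images are as in Definition \ref{jfair}, and put $W'=\bigoplus_iM_{U_i'}$. Cohomology of profinite groups commutes with direct sums, so the claim follows from \eqref{mackey}.
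\end{proof}

Covers which kill the invariants are also the main tool in \cite[Sect.~2]{OS24}. They suffice to treat complexes.

\begin{thm}\label{complexes}
If $\Gamma$ is fair, every homotopically projective complex in $\MM$ is contractible.
\end{thm}

\begin{proof}
Suppose $(\Gamma,J)$ is fair, and let $J'\subset J$ be an open subgroup. We first check that $(\Gamma,J')$ is fair. Given an open subgroup $H\subset J'$, repeated use of the fairness of $(\Gamma,J)$ gives an open subgroup $H'\subset H$ with
\[
[J\cap gHg^{-1}:J\cap gH'g^{-1}]>[J:J']\qquad\text{for all }g.
\]
As $J'\cap gHg^{-1}$ has index at most $[J:J']$ in $J\cap gHg^{-1}$, it cannot be contained in $gH'g^{-1}$, as required. Thus $(\Gamma,\ol K)$ is fair for all small enough open pro-$p$ subgroups $K\subset G$.

Let $X$ be homotopically projective. Fix such a $K$ and an integer $i$. By Lemma \ref{efface} there is an epimorphism $\varphi:W'\to X^i$ which vanishes on $(W')^K$. Consider the complex
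\[
Y:\quad\cdots\longrightarrow X^{i-2}\xrightarrow{(d,0)}X^{i-1}\times_{X^i}W'\xrightarrow{\ \mathrm{pr}_2\ }W'\xrightarrow{\ d\varphi\ }X^{i+1}\longrightarrow\cdots.
\]
The evident map $Y\to X$ is surjective, and its kernel is the acyclic complex $\ker\varphi\xrightarrow{=}\ker\varphi$. So it is a quasi-isomorphism, and therefore it has a section up to homotopy. It follows that $H^i(Y^K)\to H^i(X^K)$ is surjective. This map is zero by the choice of $\varphi$. Hence $X^K$ is acyclic for all small $K$, and so is the filtered union $X=\bigcup_KX^K$. The identity of $X$ is now a morphism to an acyclic complex, so it is null-homotopic.
\end{proof}

In the next result, the hypothesis in the top degree only involves the compact group $\ol A$. This is the source of the term $+1$ in Theorem \ref{introC}.

\begin{prop}\label{lower}
Let $A\subset G$ be a pro-$p$ subgroup and $n\geq 0$. Assume that
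\begin{itemize}
\item[(i)] $(\Gamma,\ol A)$ is fair in every degree $j<n$;
\item[(ii)] every open subgroup $B\subset\ol A$ has an open subgroup $B'$ such that the corestriction $H^n(B')\to H^n(B)$ is zero.
\end{itemize}
Then $\pd V\geq n+1$ for every nonzero $V\in\MM$.
\end{prop}

\begin{proof}
Suppose $V\neq0$ and $\Ext^{n+1}(V,-)=0$. Since $A$ is pro-$p$, there is a nonzero $v\in V^A$. Evaluation at $v$ is a natural map $\Hom(V,W)\to W^A$. By universality it extends to a morphism of $\delta$-functors on $\MM$,
\[
\rho^j_W:\Ext^j(V,W)\longrightarrow H^j(\ol A,W).
\]
We show by descending induction that $\rho^j=0$ for $j=n,\dots,0$. This contradicts $\rho^0_V(\mathrm{Id}_V)=v$.

We start with $j=n$. The functor $\Ext^n(V,-)$ preserves epimorphisms, so it is enough to treat $W=\bigoplus_iM_{U_i}$ with the $U_i$ pro-$p$. A class in $H^n(\ol A,W)$ vanishes if its projections to all $H^n(\ol A,M_{U_i})$ do. So we may assume $W=M_U$.

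Let $\alpha\in\Ext^n(V,M_U)$ and fix $g\in\Gamma$. Put $B=\ol A\cap g\ol Ug^{-1}$ and take $B'$ as in (ii). Choose an open normal subgroup $N\subset U$ with $\ol A\cap g\ol Ng^{-1}\subset B'$. The class $\alpha$ lifts to $\Ext^n(V,M_N)$, so $\rho^n(\alpha)$ comes from $H^n(\ol A,M_N)$. The double cosets in $\ol A\backslash\Gamma/\ol N$ lying over $\ol Ag\ol U$ have representatives $gu$ with $u\in U$, and
\[
\ol A\cap(gu)\ol N(gu)^{-1}=\ol A\cap g\ol Ng^{-1}\subset B'.
\]
The corresponding summands of $H^n(\ol A,M_N)$ therefore map to zero. So the component of $\rho^n(\alpha)$ at $\ol Ag\ol U$ in \eqref{mackey} vanishes. As $g$ was arbitrary, $\rho^n=0$.

Now let $j<n$ and assume $\rho^{j+1}=0$. Given $W$, choose $W'\to W$ as in Lemma \ref{efface}, and let $W''$ be its kernel. The connecting map $\partial:H^j(\ol A,W)\to H^{j+1}(\ol A,W'')$ is injective, and $\partial\circ\rho^j_W=\rho^{j+1}_{W''}\circ\partial=0$. Hence $\rho^j_W=0$.
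\end{proof}

\section{Representations of small projective dimension}\label{hecke}

Let $K\subset G$ be an open pro-$p$ subgroup and let $t\in G$. Put
\[
J=\ol K,\qquad J(n)=J\cap t^{-n}Jt^n,\qquad J(\infty)=\bigcap_{n\geq0}J(n).
\]
For a vector $w$ in a smooth representation, let $\Tr(w)$ be the sum of the distinct elements of its $K$-orbit. Define the Hecke operator $T:M_K\to M_K$ by $T(1_K)=\Tr(t1_K)$.

The proof below rests on the local nilpotence of $T$ on cohomology, a phenomenon familiar from the theory of ordinary parts; see \cite[Sect.~3.1]{Hau18} for example. Condition (ii) is M\"oller's form \cite{Mol02} of Willis' notion of a tidy subgroup \cite{Wil94}.

\begin{prop}\label{upper}
Assume that
\begin{itemize}
\item[(i)] $J(0)\supsetneq J(1)\supsetneq J(2)\supsetneq\cdots$;
\item[(ii)] there is an integer $q$ such that $[J:J\cap t^nJt^{-n}]=q^n$ for all $n\geq0$.
\end{itemize}
Then $1-T$ is injective, and its cokernel $V$ is nonzero. Moreover:
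\begin{itemize}
\item[(a)] $\pd V\leq \mathrm{cd}_p\,J(\infty)+1$.
\item[(b)] If $J(\infty)$ is trivial, the complex $M_K\xrightarrow{1-T}M_K$ is homotopically projective and not contractible.
\end{itemize}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{power}
T^n(1_K)=\Tr(t^n1_K).
\end{equation}
As noted before \eqref{mackey}, distinct vectors in the $K$-orbit of $t^n1_K$ lie on distinct lines. Write $T(1_K)=\sum_{k\in\Sigma}kt1_K$, where $\Sigma\subset K$ has $q$ elements and contains $e$. Then $T^n(1_K)$ is the sum of the $q^n$ vectors $k_1t\cdots k_nt1_K$ with $k_i\in\Sigma$. The lines they span are indexed by $(JtJ)^n/J$. This set contains $Jt^nJ/J$, which has $q^n$ elements by (ii). So the vectors lie on distinct lines, namely those indexed by $Jt^nJ/J$. One of them is $t^n1_K$, and their sum is $K$-invariant. This proves \eqref{power}.

The double cosets $Jt^nJ$ are pairwise distinct, because $|J\backslash Jt^nJ|=[J:J(n)]$ is strictly increasing. Hence $t^n$ eventually leaves every compact subset of $\Gamma$. Suppose $(1-T)f=a1_K$ with $f\in M_K$ and $a\in F$. Then
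\[
f-T^nf=a\sum_{i=0}^{n-1}T^i(1_K).
\]
If $Z\subset\Gamma$ is the (compact) preimage of $\supp(f)$, then $T^nf$ is supported on $Zt^nJ/J$. So any given coset is outside $\supp(T^nf)$ for $n\gg0$, and $f=a\sum_{i\geq0}T^i(1_K)$ component by component. The terms of this series have disjoint non-empty supports, whereas $f$ has finite support. Thus $a=0$ and $f=0$. This shows that $1-T$ is injective and that $1_K$ is not in its image.

Let $K(n)$ be the preimage of $J(n)$ in $K$. Define $\psi_n:M_K\to M_{K(n)}$ by $\psi_n(1_K)=\Tr(t^n1_{K(n)})$. The vectors $t^n1_{K(n)}$ and $t^n1_K$ have the same stabilizer in $J$, namely $J\cap t^nJt^{-n}$. By \eqref{power}, $T^n$ therefore factors as
\begin{equation}\label{factor}
M_K\xrightarrow{\ \psi_n\ }M_{K(n)}\xrightarrow{\ \pi\ }M_K.
\end{equation}

For (a), let $W\in\MM$. For an open pro-$p$ subgroup $U$, the restriction functor $\MM\to\Mod_F(\ol U)$ is exact and has an exact left adjoint (extend to $UC$ by $\chi$, then apply $F[G]\otimes_{F[UC]}-$). So it preserves injectives, and
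\begin{equation}\label{ext}
\Ext^j(M_U,W)=H^j(\ol U,W).
\end{equation}
Under this identification $\pi$ induces restriction. For $j>\mathrm{cd}_p\,J(\infty)$ we have
\[
\varinjlim_nH^j(J(n),W)=H^j(J(\infty),W)=0.
\]
By \eqref{factor}, $T$ then acts locally nilpotently on $\Ext^j(M_K,W)$, so $1-T$ acts bijectively. The long exact sequence for $0\to M_K\to M_K\to V\to0$ gives $\Ext^{j+1}(V,W)=0$ for all such $j$.

For (b), let $X$ be an acyclic complex. Up to shift, the complex of morphisms from our two-term complex to $X$ is the cone of $1-T$ acting on $\Hom(M_K,X)=X^K$. Let $z\in X^K$ be a cycle and write $z=dy$. Since $J(\infty)$ is trivial, $y$ is fixed by $K(n)$ for some $n$. By \eqref{factor} we have $(T^n)^*z=d(\psi_n^*y)$ with $\psi_n^*y\in X^K$. So $T$ is locally nilpotent on the cohomology of $X^K$, and the cone is acyclic. Our complex is not contractible because $V\neq0$.
\end{proof}

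\begin{exmp}\label{affine}
Let $\FF$ be a local field of residue characteristic $p$, with valuation ring $\OO$ and uniformizer $\varpi$. Take $G=\FF^r\rtimes t^{\Z}$ with $r\geq1$ and $txt^{-1}=\varpi^{-1}x$, and take $C=\{e\}$ and $K=\OO^r$. Then $J(n)=\varpi^n\OO^r$ and $q=1$. Here $T(1_K)=t1_K$, and $V$ is the trivial representation since $K$ and $t$ generate $G$.

So the trivial representation has a two-term homotopically projective resolution, although $\Mod_F(G)$ has no nonzero projective objects. Its projective dimension is exactly $1$. Thus the bound $\pd V\geq1$ given by Theorem \ref{introA} is attained for groups of arbitrarily large dimension.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{introB}]
The first assertion is Theorem \ref{complexes}. Let $G\subset\GL_N(\Q_p)$ be a closed subgroup which is not fair. If $G$ is discrete, $F[G]$ is a nonzero projective object and we are done. Otherwise choose a lattice $L\subset\Lie(G)$ so small that the matrix exponential maps it bijectively onto a uniform open subgroup $K$. Put $K_m=\exp(p^mL)$.

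As $(G,K)$ is not fair, there is an open subgroup $H\subset K$ such that for each open $H'\subset H$ some $t\in G$ satisfies $t^{-1}Kt\cap H\subset H'$. Choose $m\geq 0$ with $K_m\subset H$ and take $H'=K_{m+1}$. The matrix exponential commutes with conjugation, so we get
\[
t^{-1}Lt\cap p^mL\subset p^{m+1}L.
\]
Any element of $\Lie(G)$ outside $p^{m+1}L$ has a multiple by some $p^i$, $i\geq0$, which lies in $p^mL\smallsetminus p^{m+1}L$. Hence $t^{-1}Lt\subset p^{m+1}L\subset pL$. So the groups $t^{-n}Kt^n$ decrease strictly to $\{e\}$, and Proposition \ref{upper}(b) applies with $q=1$.
\end{proof}

\section{$p$-adic Lie groups and the Chabauty space}\label{chab}

\subsection{Vanishing of corestriction}

\begin{lem}\label{abelian}
Let $B$ be an abelian pro-$p$ group, and $B'$ an open subgroup such that $B/B'$ cannot be generated by $j$ elements. Then the corestriction $H^a(B')\to H^a(B)$ is zero for all $a\leq j$.
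\end{lem}

\begin{proof}
Enlarging $B'$, we may assume $B/B'\simeq\Fp^r$ with $r>j$. Every class is inflated from a finite quotient of $B'$, and corestriction commutes with inflation. So we may assume $B$ is finite.

Write $B=\prod_k\langle b_k\rangle$ with the orders of the $b_k$ non-decreasing. Whenever $b_k\in\langle b_1,\dots,b_{k-1}\rangle B'$, multiply $b_k$ by an element of $\langle b_1,\dots,b_{k-1}\rangle$ so as to bring it into $B'$. Because of the ordering this again gives a direct decomposition. In the end $r$ of the generators map to a basis of $B/B'$ and the others lie in $B'$. That is,
\[
B=Z_1\times\cdots\times Z_r\times B'',\qquad B'=Z_1^p\times\cdots\times Z_r^p\times B'',
\]
with the $Z_k$ non-trivial cyclic. Under the K\"unneth isomorphism, corestriction is the tensor product of the corestrictions for the factors. Each map $H^0(Z_k^p)\to H^0(Z_k)$ is zero. In total degree $a<r$, every K\"unneth summand involves one of these maps.
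\end{proof}

\begin{lem}\label{chain}
Let $H=H_0\supset H_1\supset\cdots\supset H_D=R$ be open subgroups of a pro-$p$ group $H$, with $R$ normal and $H/R$ abelian. Suppose no $H_i/H_{i+1}$ can be generated by $j$ elements, and $\sum_{b\leq j}\dim H^b(R)\leq D$. Then the corestriction $H^j(R)\to H^j(H)$ is zero.
\end{lem}

\begin{proof}
Say that a tower of vector spaces $X_D\to\cdots\to X_0$ has \emph{height $\leq h$} if any $h$ consecutive maps compose to zero. Height does not increase when we pass to a subquotient. If $X'\to X\to X''$ is an exact sequence of towers, and $X'$, $X''$ have heights $\leq h'$, $\leq h''$, then $X$ has height $\leq h'+h''$.

The natural maps $\Fp[H/H_{i+1}]\to\Fp[H/H_i]$ give a tower of Hochschild--Serre spectral sequences
\[
E_2^{a,b}(i)=H^a\big(H/R,\ \Fp[H/H_i]\otimes H^b(R)\big)\Longrightarrow H^{a+b}(H,\Fp[H/H_i])=H^{a+b}(H_i).
\]
The maps on the abutments are the corestrictions. For $a\leq j$, the tower
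\[
H^a(H/R,\Fp[H/H_i])=H^a(H_i/R)
\]
has height $\leq1$ by Lemma \ref{abelian}. As a module over the $p$-group $H/R$, the space $H^b(R)$ is an iterated extension of trivial one-dimensional modules. So $E_2^{j-b,b}$, and with it $E_\infty^{j-b,b}$, has height $\leq\dim H^b(R)$. Summing over $b$, the tower $H^j(H_i)$ has height $\leq D$.
\end{proof}

\subsection{Limits of conjugates of an open subgroup}

In the rest of this section we assume $\Gamma$ is a $p$-adic Lie group of dimension $d$. Let $\mathcal{S}(\Gamma)$ be the compact space of its closed subgroups, with the Chabauty topology. For a compact open subgroup $J\subset\Gamma$, let $\mathcal{X}_J\subset\mathcal{S}(\Gamma)$ be the closure of its conjugacy class, and put
\[
\delta(\Gamma)=\min\{\dim\Delta:\Delta\in\mathcal{X}_J\}.
\]
This does not depend on $J$. Indeed, let $J'\subset J$ be open, and suppose $g_iJg_i^{-1}\to\Delta$ and $g_iJ'g_i^{-1}\to\Delta'$. (If one of the two nets converges, both do along a subnet.) Then $\Delta'\subset\Delta$, and $x^{[J:J']!}\in\Delta'$ for all $x\in\Delta$. So the two groups have the same Lie algebra.

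Caprace's criterion \cite[Prop.~7.1]{OS24} says that $\Gamma$ is fair if and only if $\delta(\Gamma)>0$. We extend one implication to higher degrees.

We use the following standard facts about a uniform open subgroup $J\subset\Gamma$; see \cite[Ch.~3, 4, 9]{DDMS}. We have $J=\exp(L)$ for a lattice $L\subset\Lie(\Gamma)$. The groups $J_m=\exp(p^mL)$ are open and normal in $J$, and $J_m/J_{2m}$ is abelian. The $p$-th power map induces isomorphisms $J_m/J_{m+1}\to J_{m+1}/J_{m+2}$ of $\Fp$-vector spaces. Finally, $\exp$ maps the cosets of $p^mL$ onto the cosets of $J_m$, so it preserves normalized Haar measures.

\begin{prop}\label{deltafair}
If $J\subset\Gamma$ is a uniform open subgroup, $(\Gamma,J)$ is fair in all degrees $j<\delta(\Gamma)$.
\end{prop}

\begin{proof}
We first find a $D$ such that $\sum_{b\leq j}\dim H^b(R)\leq D$ for all open subgroups $R\subset J$. Such an $R$ has rank at most $d$. So it has a powerful open normal subgroup $R_0$ whose index is at most a constant $\iota$ depending only on $p$ and $d$ \cite[Thm.~3.8, Thm.~3.10]{DDMS}. Being torsion-free, $R_0$ is uniform \cite[Thm.~4.5]{DDMS}, and $\dim H^b(R_0)=\binom db$ by Lazard \cite[Ch.~V]{Laz65}. The Hochschild--Serre spectral sequence and the bar complex of $R/R_0$ now give
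\[
\dim H^b(R)\leq\sum_{a\leq b}\iota^a\binom d{b-a},
\]
which provides $D$.

For $\Delta\in\mathcal{S}(\Gamma)$ put
\[
r_m(\Delta)=\dim_{\Fp}(\Delta\cap J_m)/(\Delta\cap J_{m+1}).
\]
This only depends on which of the finitely many cosets of $J_{m+1}$ in $J_m$ meet $\Delta$. The cosets are compact and open, so $r_m$ is locally constant on $\mathcal{S}(\Gamma)$. Taking $p$-th powers shows $r_m\leq r_{m+1}$. For fixed $\Delta$ and $m\gg0$, the group $\Delta$ contains $\exp\big(p^m(L\cap\Lie\Delta)\big)$. Since $L\cap\Lie\Delta$ is a direct summand of $L$, this gives $r_m(\Delta)\geq\dim\Delta$.

The open sets $\{r_m>j\}$ thus increase with $m$ and cover the compact set $\mathcal{X}_J$. So for all large $m$ we have $r_m(g^{-1}Jg)>j$ for every $g\in\Gamma$.

Given a compact open subgroup $U$, choose such an $m$ with $m\geq D$ and $J_m\subset U$. Put $U'=J_{m+D}$. For every $g$, the groups $H_i=g^{-1}Jg\cap J_{m+i}$ with $0\leq i\leq D$ satisfy the hypotheses of Lemma \ref{chain}. Hence corestriction from $g^{-1}Jg\cap U'$ to $H_0$, and a fortiori to $g^{-1}Jg\cap U$, vanishes in degree $j$. It remains to conjugate by $g$.
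\end{proof}

\subsection{A two-sided estimate}

For $t\in\Gamma$, let $\varepsilon(t)$ be the number of eigenvalues $\lambda\in\ol{\Q}_p$ of $\Ad(t)$ with $|\lambda|\leq1$, counted with multiplicity. Put $\varepsilon(\Gamma)=\min_t\varepsilon(t)$.

\begin{thm}\label{lie}
If $\Gamma=G/C$ is a $p$-adic Lie group of dimension $d$, then
\[
\min\{d,\delta(\Gamma)+1\}\ \leq\ \min_{0\neq V\in\MM}\pd V\ \leq\ \min\{d,\varepsilon(\Gamma)+1\}.
\]
\end{thm}

\begin{proof}
Choose an open pro-$p$ subgroup $K\subset G$ such that $J=\ol K$ is uniform. For the lower bound we may assume $d\geq1$. We apply Proposition \ref{lower} with $A=K$ and $n=\min\{d-1,\delta(\Gamma)\}$. Its hypothesis (i) is Proposition \ref{deltafair}. Its hypothesis (ii) follows from Proposition \ref{deltafair} for the pair $(J,J)$, since $\delta(J)=d>n$.

For the upper bound, recall that a torsion-free compact $p$-adic Lie group has $p$-cohomological dimension equal to its dimension \cite{Laz65,Ser65}. So $\pd M_K\leq d$ by \eqref{ext}. It remains to find a nonzero $V$ with $\pd V\leq\varepsilon(t)+1$, for any $t$ with $\varepsilon(t)<d$.

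Put $\tau=\Ad(t)$. Decompose $\Lie(\Gamma)=\mathfrak{g}'\oplus\mathfrak{g}''$ into $\tau$-stable subspaces on which the eigenvalues have absolute value $\leq1$ and $>1$ respectively. There are lattices $L'\subset\mathfrak{g}'$ and $L''\subset\mathfrak{g}''$ with $\tau L'\subset L'$ and $\tau^{-1}L''\subsetneq L''$. Let $L=L'\oplus L''$. We now choose $J$ and $K$ anew. After multiplying $L$ by a large power of $p$, we may assume that $J=\exp(L)$ is uniform, that $J=\ol K$ for an open pro-$p$ subgroup $K\subset G$, and that $t\exp(X)t^{-1}=\exp(\tau X)$ for $X\in L\cap\tau^{-1}L$. We claim
\[
J\cap t^{-n}Jt^n=\exp(L\cap\tau^{-n}L)=\exp(L'\oplus\tau^{-n}L'').
\]
If $X\in L'\oplus\tau^{-n}L''$, then $\tau^iX\in L$ for $0\leq i\leq n$, and so $t^n\exp(X)t^{-n}=\exp(\tau^nX)\in J$. Conversely, suppose $t^n\exp(X)t^{-n}=\exp(Y)$ with $X,Y\in L$. Raise this to a power $p^k$ with $p^kX\in L\cap\tau^{-n}L$. We get $\exp(p^k\tau^nX)=\exp(p^kY)$, so $\tau^nX=Y\in L$. This proves the claim, and with it condition (i) of Proposition \ref{upper}.

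Conjugating by $t^n$ gives $J\cap t^nJt^{-n}=\exp(\tau^nL'\oplus L'')$. Comparing Haar measures, this group has index $[L':\tau L']^n$ in $J$, which is condition (ii). Finally $J(\infty)=\exp(L')$ is torsion-free of dimension $\varepsilon(t)$. Proposition \ref{upper}(a), applied to a lift of $t$ to $G$, gives the desired $V$.
\end{proof}

\section{Reductive groups over local fields}\label{red}

Let $G=\mathbf{G}(\FF)$ be as in Theorem \ref{introC}, and let $\OO\subset\FF$ be the valuation ring, with uniformizer $\varpi$. We keep $C$ and $\chi$. Since $G$ is Zariski dense in $\mathbf{G}$, the group $C$ lies in the center of $\mathbf{G}$. Theorem \ref{introC} is the case $C=\{e\}$ of Theorems \ref{charzero} and \ref{charp} below.

\subsection{Local fields of characteristic zero}

\begin{thm}\label{charzero}
Suppose $\FF$ is a finite extension of $\Q_p$, and let $P\subset G$ be a minimal parabolic subgroup. The least projective dimension of a nonzero object of $\Mod_F^\chi(G)$ is
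\[
\min\{\dim G,\ \dim P+1\}-\dim C.
\]
\end{thm}

\begin{proof}
Put $b=\dim P-\dim C$. By Theorem \ref{lie} it suffices to show $\varepsilon(\Gamma)\leq b\leq\delta(\Gamma)$. Write $P=Z\ltimes N$, where $Z$ is the centralizer of a maximal split torus $S$, and let $\Phi^+$ be the set of roots of $S$ in $\Lie(N)$.

Take $t\in S$ with $|\alpha(t)|<1$ for all $\alpha\in\Phi^+$. The eigenvalues of $\Ad(t)$ have absolute value $\leq1$ on $\Lie(P)$, and $>1$ on $\Lie(G)/\Lie(P)$. So the image of $t$ in $\Gamma$ has $\varepsilon(t)=b$.

Now let $S^-=\{s\in S:|\alpha(s)|\geq1\text{ for all }\alpha\in\Phi^+\}$. There is a compact subset $\CC\subset G$ with $G=\CC S^-\CC$. This follows from the Cartan decomposition \cite[Thm.~5.2.1]{KP23}, because $Z/S$ is compact and $S$ is the union of the Weyl conjugates of $S^-$. Fix a compact open subgroup $K\subset G$. The subgroup $K'=\bigcap_{c\in\CC}cKc^{-1}$ is open, as $\CC$ meets only finitely many cosets of $K$.

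Choose a lattice $\mathfrak{n}_0\subset\Lie(N)$ which is a sum of $\OO$-lattices in the root spaces, and such that $\exp(\mathfrak{n}_0)\subset K'$. The set $(Z\cap K')\exp(\mathfrak{n}_0)\subset K'$ is stable under $x\mapsto s^{-1}xs$ for all $s\in S^-$. It is a neighborhood of $e$ in $P$, so it contains a compact open subgroup $P_0\subset P$. For $g=csc'$ with $c,c'\in\CC$ and $s\in S^-$ we obtain
\[
gKg^{-1}\supset csK's^{-1}c^{-1}\supset cP_0c^{-1}.
\]
Since $\CC$ is compact, every Chabauty limit of conjugates of $\ol K$ contains $c\ol P_0c^{-1}$ for some $c\in\CC$. This group has dimension $b$, so $\delta(\Gamma)\geq b$.
\end{proof}

\begin{rem}
For trivial $C$, the proof shows that $G$ is fair in degrees $j<\dim P$. This is Poincar\'e dual to the vanishing of restriction maps in degrees above $\dim G/P$, which Schneider and Sorensen prove in \cite[Sect.~5]{SS24} in order to compute the vanishing range of derived smooth induction.
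\end{rem}

\subsection{Local fields of characteristic $p$}

Here there are no uniform open subgroups. We apply Proposition \ref{lower} to a compact subgroup of a torus instead.

\begin{thm}\label{charp}
Suppose $\FF$ has characteristic $p$. Assume that $C$ is discrete, or that $\mathbf{G}$ is not a torus. Then every nonzero object of $\Mod_F^\chi(G)$ has infinite projective dimension.
\end{thm}

Let $\mathbf{H}=\mathbf{G}$ if $C$ is discrete, and let $\mathbf{H}$ be the derived group of $\mathbf{G}$ otherwise. In both cases $H=\mathbf{H}(\FF)$ is closed and normal in $G$, the group $H\cap C$ is discrete, and $\mathbf{H}$ contains a non-trivial torus $\mathbf{T}$ defined over $\FF$. Fix a closed embedding $\mathbf{G}\subset\GL_N$. For a matrix $Y$, let $v(Y)$ be the least valuation of its entries. For $m\geq1$ put
\[
H_m=\{h\in H:v(h-1)\geq m\},\qquad A=\mathbf{T}(\FF)\cap H_1.
\]
Then $A$ is an abelian pro-$p$ group. As $\FF$ has characteristic $p$, the quotient $H_m/H_{2m}$ is elementary abelian.

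\begin{lem}\label{gaps}
There is an integer $c\geq1$ such that $g^{-1}Ag\cap H_{m+c}\subsetneq g^{-1}Ag\cap H_m$ for all $g\in G$ and all $m\geq c$.
\end{lem}

\begin{proof}
Let $E=\FF(\theta)$, with $\theta\neq0$, be a finite Galois extension which splits $\mathbf{T}$. Let $\lambda$ be a non-trivial cocharacter of $\mathbf{T}$ over $E$. The formula
\[
\phi(x)=\prod_{\sigma\in\mathrm{Gal}(E/\FF)}({}^\sigma\lambda)\big(1+\sigma(\theta)x\big)
\]
defines a rational map from the affine line to $\mathbf{T}$. It is defined over $\FF$ and regular at $0$, and $\phi(0)=1$. The embedding $\mathbf{T}\subset\GL_N$ has a weight $\mu$ with $\langle\mu,\lambda\rangle\neq0$. The function $\mu\circ\phi$ has a zero or a pole at $-\theta^{-1}$, so it is not constant.

Write $\phi(x)-1=Q(x)/u(x)$, where $Q$ is a matrix over $\FF[x]$ with $Q(0)=0$, and $u\in\FF[x]$ has $u(0)=1$. After rescaling $x$ we may assume $u(\OO)\subset\OO^\times$ and $\phi(\OO)\subset A$. Pick $x_0\in\OO$ with $\mu(\phi(x_0))\neq1$.

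For a matrix $R$ over $\FF[x]$ put $\nu(R)=\min_{x\in\OO}v(R(x))$. On the finite-dimensional space of those $R$ with degree at most $\deg Q$, both $\nu(R(x))$ and $\nu(R(\varpi x))$ define norms. These norms are equivalent, so there is an integer $c\geq 1$ with
\[
\nu(R(\varpi x))\leq\nu(R(x))+c
\]
for all such $R$. We enlarge $c$ so that it exceeds the valuation of $\mu(\phi(x_0))-1$.

Fix $g\in G$, and for $i\geq0$ put
\[
\nu_i=\nu\big(g^{-1}Q(\varpi^ix)g\big)=\min_{x\in\varpi^i\OO}v\big(g^{-1}\phi(x)g-1\big).
\]
Then $\nu_{i+1}\leq\nu_i+c$, and $\nu_i\to\infty$ because $Q(0)=0$. Every eigenvalue of a matrix $Y$ has valuation at least $v(Y)$. Taking $Y=g^{-1}\phi(x_0)g-1$ shows $\nu_0<c$. So for $m\geq c$, the first $i$ with $\nu_i\geq m$ satisfies $\nu_i<m+c$. An $x$ attaining the minimum $\nu_i$ gives an element $g^{-1}\phi(x)g$ of $H_m\smallsetminus H_{m+c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
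We show that $(\Gamma,\ol A)$ is fair in every degree $j$. Let $U\subset\Gamma$ be a compact open subgroup. Choose $m\geq(j+1)c$ so large that $H_m\cap C=\{e\}$ and $\ol H_m\subset U$. The compact group $H_m$ maps homeomorphically onto $\ol H_m$, so there is an open subgroup $U'\subset U$ with $U'\cap\ol H_m\subset\ol H_{2m}$.

Let $g\in G$. By Lemma \ref{gaps}, applied $j+1$ times, the $\Fp$-vector space
\[
(g^{-1}Ag\cap H_m)/(g^{-1}Ag\cap H_{2m})
\]
has dimension greater than $j$. The kernel of the natural map
\[
g^{-1}Ag\cap H_m\longrightarrow(g^{-1}\ol Ag\cap U)/(g^{-1}\ol Ag\cap U')
\]
is contained in $H_{2m}$. So the vector space above is a subquotient of the finite abelian group on the right, and that group cannot be generated by $j$ elements. Lemma \ref{abelian} and conjugation by $g$ now give fairness in degree $j$.

Hypothesis (i) of Proposition \ref{lower} therefore holds for every $n$. So does hypothesis (ii), by the case $g=e$, since every open subgroup of $\ol A$ contains some $\ol A\cap U$. Hence $\pd V>n$ for all $n$ and all $V\neq0$.
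\end{proof}

\end{document}
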